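# A finite-order Poincaré lemma for singular varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vezzosi and Vinogradov proved that on a smooth variety in characteristic zero all the higher order de Rham complexes $\mathrm{dR}_\sigma$ have the same cohomology. We remove the smoothness hypothesis. On any scheme of finite type over a field of characteristic zero, $\mathrm{dR}_\sigma$ satisfies the Poincaré lemma and computes algebraic de Rham cohomology, provided each order $\sigma_{n+1}$ is at least a finite threshold determined by the preceding orders. For isolated singularities of pure dimension we bound the thresholds linearly. Plane curves show that a growth condition is necessary and that linear growth is the right order.

## 1. Introduction

Throughout, $K$ is a field of characteristic zero and $X$ is a $K$-scheme of finite type. Unadorned tensor products are over $K$. An *operator* is a $K$-linear differential operator of finite order, and $\operatorname{Diff}(M,N)$ is the space of operators $M\to N$.

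Let $A$ be a commutative $K$-algebra and $\sigma=(\sigma_1,\sigma_2,\dots)$ a sequence of positive integers. Vinogradov's complex [Vi, VV]
$$\mathrm{dR}_\sigma(A):\qquad A=\Lambda^0\xrightarrow{d}\Lambda^1\xrightarrow{d}\Lambda^2\to\cdots$$
is defined inductively by the following property, in which $d\Lambda^{-1}$ means $K\cdot1$.

> **(U)** For every $A$-module $N$, the map $\psi\mapsto\psi d$ is a bijection from $\operatorname{Hom}_A(\Lambda^{n+1},N)$ onto the set of operators $\Lambda^n\to N$ of order $\le\sigma_{n+1}$ that vanish on $d\Lambda^{n-1}$.

This is the definition of [VV] for the category of all $A$-modules; see the exact sequence (2) there. The construction gives a complex $\mathrm{dR}_\sigma(X)$ of coherent sheaves. For $\sigma=\mathbf 1=(1,1,\dots)$ it is the complex $\Omega_X^\bullet$ of Kähler forms. If $\tau\ge\sigma$ termwise, there is a surjection $\mathrm{dR}_\tau\to\mathrm{dR}_\sigma$. Put $\mathrm{dR}_\infty=\varprojlim_\sigma\mathrm{dR}_\sigma$.

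### Previous results

For varieties, the main theorem of [VV] reads as follows.

**Theorem (Vezzosi–Vinogradov).** *If $A$ is a smooth $K$-algebra, then $\mathrm{dR}_\sigma(A)\to\Omega_A^\bullet$ is a quasi-isomorphism for every $\sigma$.*

They note that their comparison fails in general on singular varieties. The known results in the singular case are of three kinds.

* For Kähler forms, the Poincaré lemma holds at quasi-homogeneous singularities but fails in general (Reiffen [Re]). Singular cohomology is then only a direct summand of the hypercohomology (Bloom–Herrera [BH]). Borić and Sakthivadivel [BS] study Vinogradov's related Spencer complexes, using the Euler homotopy on cones and formal completion in general.
* Constructions of infinite order give the correct cohomology. These include Hartshorne's $H^*_{\mathrm{DR}}(X)=\mathbb H^*(\widehat\Omega_Y^\bullet)$, where a smooth $Y\supset X$ is completed along $X$ [Ha]. They also include infinitesimal cohomology (Grothendieck [Gr] and Deligne; see Liu [Li]) and Hodge-completed derived de Rham cohomology (Bhatt [Bh]).
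* The Du Bois complex [DB] also gives the correct cohomology. It is built from hyperresolutions and is defined up to quasi-isomorphism.

To my knowledge, it was not known that any of the finite-order complexes $\mathrm{dR}_\sigma(X)$ has the correct cohomology on a general singular variety.

### New results

Let $x\in X$ have residue field $\kappa$. Write $\widehat\Lambda^n_x$ for the completed stalk of $\kappa\otimes\Lambda^n$ at the corresponding rational point of $X_\kappa$. Consider the formal Poincaré lemma in degree $n$:

> **(P$_n$)** For every $x\in X$, the complex $0\to\kappa\to\widehat\Lambda^0_x\to\widehat\Lambda^1_x\to\cdots$ is exact at $\widehat\Lambda_x^n$.

This condition depends only on $\sigma_1,\dots,\sigma_{n+1}$. Call $(\sigma_1,\dots,\sigma_n)$ *admissible* if (P$_j$) holds for $0\le j<n$. In particular the empty sequence is admissible. Call an infinite sequence admissible if (P$_j$) holds for all $j$.

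**Theorem A.** *Let $X$ be any scheme of finite type over $K$.*

1. *For every admissible $(\sigma_1,\dots,\sigma_n)$, $n\ge0$, there is an integer $t=t_X(\sigma_1,\dots,\sigma_n)\ge1$ such that $(\sigma_1,\dots,\sigma_n,k)$ is admissible if and only if $k\ge t$. Thus every sequence that grows fast enough is admissible.*
2. *If $\sigma$ is admissible, then $\mathrm{dR}_\infty(X)\to\mathrm{dR}_\sigma(X)$ is a quasi-isomorphism. Hence so is $\mathrm{dR}_\tau(X)\to\mathrm{dR}_\sigma(X)$ for every admissible $\tau\ge\sigma$. If $X$ is closed in a smooth scheme $Y$, and hats denote completion along $X$, then*
$$\mathrm{dR}_\sigma(X)\longleftarrow\widehat{\mathrm{dR}}_\sigma(Y)\longrightarrow\widehat\Omega^\bullet_Y$$
*are quasi-isomorphisms. In particular $\mathbb H^*(X,\mathrm{dR}_\sigma)\cong H^*_{\mathrm{DR}}(X)$.*
3. *If $K=\mathbb C$ and $\sigma$ is admissible, then $\mathrm{dR}_\sigma(X)^{\mathrm{an}}$ is a resolution of the constant sheaf $\mathbb C$, and $\mathbb H^*(X,\mathrm{dR}_\sigma)\cong H^*(X^{\mathrm{an}},\mathbb C)$.*

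For smooth $X$ all thresholds equal $1$, which is the Vezzosi–Vinogradov theorem. That $\mathrm{dR}_\infty$ has the correct cohomology is in line with the infinite-order results above. The new point is that finite orders suffice.

**Theorem B.** *Suppose that $X$ has pure dimension and is smooth outside a finite set. There is an integer $C=C(X)$ such that, for all $n$ and $\sigma$, condition (P$_n$) holds whenever*
$$\sigma_{n+1}\ge C(1+\sigma_1+\dots+\sigma_n).$$
*In particular $(q,q^2,q^3,\dots)$ is admissible for every integer $q>C$.*

**Theorem C.** *Let $A=K[x,y]/(y^2-x^{2r})$ with $r\ge2$. Then $H^1(\mathrm{dR}_\sigma(A))=0$ for admissible $\sigma$, but $H^1(\mathrm{dR}_\sigma(A))\neq0$ whenever $(r-1)\sigma_1>r(\sigma_2+2)$.*

So, already for the tacnode, there is no $\sigma^0$ such that the cohomology is the same for all $\sigma\ge\sigma^0$. For these curves $t_X(\sigma_1)\ge(1-\frac1r)\sigma_1-2$, so the bound in Theorem B cannot be made sublinear. I do not obtain an explicit bound for non-isolated singularities.

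## 2. Preliminaries

Let $I=\ker(A\otimes A\to A)$ and $J^k(M)=(A\otimes M)/I^{k+1}(A\otimes M)$. By (U), $\Lambda^{n+1}$ is the quotient of $J^{\sigma_{n+1}}(\Lambda^n)$ by the image of $A\otimes d\Lambda^{n-1}$. Induction gives
$$\Lambda^n=A^{\otimes(n+1)}\Big/\Big(\sum_{i=1}^n I_{i-1,i}^{\,\sigma_{n+1-i}+1}+\sum_{i=1}^n\Delta_i\Big),\qquad d[c]=[1\otimes c].\tag{2.1}$$
Here the positions are numbered $0,\dots,n$, and $A$ acts in position $0$. The ideal $I_{i-1,i}$ is generated by $I$ placed in positions $i-1,i$. The submodule $\Delta_i$ is spanned by the tensors with $1$ in position $i$.

The construction is functorial in $A$. Since $\Lambda^{n+1}$ is the cokernel of a linear map of jet modules, it commutes with étale base change and with extension of $K$. An operator of order $\le k$ maps $\mathfrak c^{e+k}M$ into $\mathfrak c^eN$ for every ideal $\mathfrak c$, so operators extend to completions.

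**Lemma 2.1.** *Let $X=\operatorname{Spec}A$. Condition (P$_n$) holds if and only if, for every $x\in X$, every operator $\varphi:\Lambda^n\to\kappa(x)$ that vanishes on $d\Lambda^{n-1}$ equals $\psi d$ for some operator $\psi:\Lambda^{n+1}\to\kappa(x)$.*

*Proof.* Put $\kappa=\kappa(x)$ and $\mathfrak n=\ker(\kappa\otimes A\to\kappa)$. For a finitely generated module $M$, the definition of an operator gives
$$\operatorname{Diff}(M,\kappa)=\varinjlim_k\operatorname{Hom}_\kappa\big((\kappa\otimes M)/\mathfrak n^k(\kappa\otimes M),\kappa\big).\tag{2.2}$$
So the complex in (P$_n$) is the $\kappa$-dual of
$$\cdots\to\operatorname{Diff}(\Lambda^1,\kappa)\to\operatorname{Diff}(\Lambda^0,\kappa)\to\kappa\to0,$$
where the map to $\kappa$ is evaluation at $1$. Duality preserves and reflects exactness. ∎

Consequently (P$_n$) is preserved when $\sigma_{n+1}$ increases.

At a smooth point the complex in (P$_n$) is exact for every $\sigma$. Indeed, étale coordinates identify $\widehat\Lambda_x^\bullet$ with the product of the homogeneous components of $\mathrm{dR}_\sigma(\kappa[z_1,\dots,z_\delta])$, and the Vezzosi–Vinogradov theorem applies.

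## 3. A finiteness principle

Let $R$ be a polynomial ring over $K$, let $A=R/\mathfrak a$, and let $D$ be the Weyl algebra of $R$. We use two classical facts [Be, Bj].

* The ring $D$ is noetherian of finite global dimension. Hence bounded complexes of finitely generated $D$-modules are perfect.
* For every $f\in R$, the left $D$-module $R_f$ is finitely generated (Bernstein).

Write $[Z,Z']$ for morphisms in the derived category of right $D$-modules.

Following Saito [Sa], attach to an $R$-module $M$ the right $D$-module
$$\widetilde M=M\otimes_RD=\operatorname{Diff}(R,M).$$
This construction is exact on $R$-linear sequences, commutes with direct sums, and is functorial for operators by composition. If a left $D$-module $\mathcal M$ is flat over $R$, then $\widetilde M\otimes^{\mathbf L}_D\mathcal M=M\otimes_R\mathcal M$. Taking $\mathcal M=R$ recovers $M$, functorially for operators.

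A *differential complex* is a bounded complex $L$ of $R$-modules whose differentials are operators. It gives a complex $\widetilde L$ of $D$-modules, which is perfect if the terms of $L$ are finitely generated.

**Lemma 3.1.** *Let $L$ be a differential complex with finitely generated terms, and let $\kappa$ be the residue field of a prime of $R$. Then*
$$[\widetilde L,\widetilde\kappa[-j]]=H_j\operatorname{Diff}(L^\bullet,\kappa).$$

*Proof.* By (2.2), $\widetilde\kappa=\operatorname{Diff}(R,\kappa)$ is the injective hull of $\kappa$ over $\kappa\otimes R$. This ring is flat over $R$, so $\widetilde\kappa$ is injective for its right $R$-module structure. For finitely generated $M$, the group $\operatorname{Ext}^i_D(\widetilde M,\widetilde\kappa)=\operatorname{Ext}^i_R(M,\widetilde\kappa)$ therefore vanishes for $i>0$. For $i=0$ it equals $\operatorname{Diff}(M,\kappa)$, again by (2.2). ∎

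The next lemma uses the finiteness of local cohomology over $D$, an idea familiar from Lyubeznik [Ly].

**Lemma 3.2.** *There is a perfect complex $\mathcal C$ of right $D$-modules with the following properties.*

(a) *If $L$ is a differential complex whose terms are killed by a power of $\mathfrak a$, then $[\mathcal C,\widetilde L[j]]=H^j(L)$. This is natural for chain maps given by operators.*

(b) *If $\mathfrak p\not\supset\mathfrak a$, then $[\mathcal C,\widetilde{\kappa(\mathfrak p)}[j]]=0$ for all $j$.*

*Proof.* Let $G=(R\to\bigoplus R_{f_i}\to\bigoplus R_{f_if_j}\to\cdots)$ be the Čech complex on generators $f_i$ of $\mathfrak a$. By Bernstein's theorem it is a perfect complex of left $D$-modules. Put $\mathcal C=\mathbf R\!\operatorname{Hom}_D(G,D)$. Then $\mathbf R\!\operatorname{Hom}_D(\mathcal C,Z)=Z\otimes_D^{\mathbf L}G$, naturally in $Z$.

In case (a), the terms of $L$ vanish after inverting any $f_i$. So the projection $G\to R$ identifies $\widetilde L\otimes_D^{\mathbf L}G$ with $L$. In case (b), the complex $\kappa(\mathfrak p)\otimes_RG$ is acyclic. ∎

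A *tower* is an inverse sequence $(L_m)$ of differential complexes in degrees $\ge0$, together with compatible cocycles $1\in L_m^0$, such that:

* the terms of each $L_m$ are finitely generated and killed by a power of $\mathfrak a$;
* the transition maps $p_{m',m}:L_{m'}\to L_m$ are $R$-linear and surjective.

Call the tower *formally exact* if, for every prime $\mathfrak p\supset\mathfrak a$, evaluation at $1$ is a quasi-isomorphism
$$\varinjlim_m\operatorname{Diff}(L_m^\bullet,\kappa(\mathfrak p))\to\kappa(\mathfrak p).$$
By Lemma 3.2(a), the cocycles $1$ define compatible morphisms $u_m:\mathcal C\to\widetilde L_m$.

**Proposition 3.3.** *For a formally exact tower there are an index $m_0$ and a morphism $\rho:\widetilde L_{m_0}\to\mathcal C$ such that $\rho u_{m_0}=\mathrm{id}$, and such that every $m\ge m_0$ admits an $m'\ge m$ with*
$$p_{m',m}=u_m\,\rho\,p_{m',m_0}\quad\text{in }[\widetilde L_{m'},\widetilde L_m].\tag{3.1}$$

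*Proof.* Let $\mathcal S$ be the class of complexes $Z$ for which the maps
$$\varinjlim_m[\widetilde L_m,Z[j]]\to[\mathcal C,Z[j]]\tag{3.2}$$
induced by the $u_m$ are bijective for all $j$. This class is closed under shifts, cones and direct summands. It is closed under direct sums because $\mathcal C$ and the $\widetilde L_m$ are perfect. By the telescope construction, it is then closed under countable increasing unions of modules.

Every $\widetilde{\kappa(\mathfrak p)}$ lies in $\mathcal S$. If $\mathfrak p\supset\mathfrak a$, Lemmas 3.1 and 3.2(a) identify (3.2) with evaluation at $1$, which is bijective by hypothesis. Otherwise both sides vanish, by (2.2) and Lemma 3.2(b).

We now use the standard dévissage to residue fields (compare [Ne]). The injective hull of $R/\mathfrak p$ is the union of its submodules killed by $\mathfrak p^i$, and the successive quotients are $\kappa(\mathfrak p)$-vector spaces. Every injective $R$-module is a direct sum of such hulls, and $R$ has a finite injective resolution. Hence $D=\widetilde R$ lies in $\mathcal S$, and so does every perfect complex.

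Surjectivity of (3.2) for $Z=\mathcal C$ gives $m_0$ and $\rho$. For $Z=\widetilde L_m$, both $\mathrm{id}$ and $u_m\rho\,p_{m,m_0}$ map to $u_m$. Injectivity then gives (3.1). ∎

**Corollary 3.4.** *For a formally exact tower and an $R$-flat left $D$-module $\mathcal M$, there are isomorphisms*
$$H^n\big(\varprojlim_m(\widetilde L_m\otimes_D\mathcal M)\big)\cong H^n(\mathcal C\otimes_D^{\mathbf L}\mathcal M),$$
*natural in $\mathcal M$ and in maps of towers that preserve $1$. In particular, any such map between formally exact towers induces a quasi-isomorphism of their limits.*

*Proof.* By Proposition 3.3, the system $H^n(\widetilde L_m\otimes_D\mathcal M)$, $m\ge m_0$, is the direct sum of the constant system $H^n(\mathcal C\otimes_D^{\mathbf L}\mathcal M)$ and a pro-zero system. Its limit is therefore the constant term, and its $\varprojlim^1$ vanishes. The transition maps of complexes are surjective, so the Milnor exact sequence applies. For the last assertion take $\mathcal M=R$. ∎

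## 4. Proof of Theorem A

**Part 1.** Admissibility is local, and (P$_n$) persists when $\sigma_{n+1}$ increases. So we may assume $X=\operatorname{Spec}A$ with $A=R/\mathfrak a$, and it suffices to find one admissible value of $\sigma_{n+1}$.

Let $L_m$ be the part in degrees $\le n+m$ of the complex of type $(\sigma_1,\dots,\sigma_n,m,m,\dots)$. These complexes form a tower. We check that it is formally exact at each residue field $\kappa$ of $A$.

Evaluation at $1$ is onto $\kappa$. In degrees $j<n$, exactness follows from admissibility and Lemma 2.1. A cycle of the augmented complex in degree $j\ge n$ is represented by an operator $\varphi:L_m^j\to\kappa$ that vanishes on $dL_m^{j-1}$ (on $1$, if $j=0$). Pulling $\varphi$ back to $L_{m'}$ does not increase its order. Once $m'\ge\operatorname{ord}\varphi$ and $n+m'>j$, property (U) shows that the pullback is a boundary. This proves formal exactness.

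By Proposition 3.3 there are $m_1\ge m_0$ such that $p=p_{m_1,m_0}$ satisfies $p=u_{m_0}\rho\,p$.

Now let $\kappa$ be any residue field of $A$, and let $\varphi:\Lambda^n\to\kappa$ be any operator vanishing on $d\Lambda^{n-1}$. It defines a morphism $\widetilde\varphi:\widetilde L_{m_0}\to\widetilde\kappa[-n]$. By Lemma 3.2(a), $\widetilde\varphi\,u_{m_0}=0$. Indeed, for $n>0$ the group $[\mathcal C,\widetilde\kappa[-n]]$ vanishes, and for $n=0$ the composite is $\varphi(1)=0$. Hence
$$\widetilde\varphi\,p=\widetilde\varphi\,u_{m_0}\rho\,p=0.$$
By Lemma 3.1, $\varphi=\psi d$ for some operator $\psi$ on $L_{m_1}^{n+1}$. The integer $m_1$ depends on neither $\kappa$ nor $\varphi$. By Lemma 2.1, $(\sigma_1,\dots,\sigma_n,m_1)$ is admissible.

**Part 2.** It suffices to treat sections over affine open sets. Let $R\to B\to A$ be surjections with $B$ smooth. The following towers are formally exact.

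(i) The truncations $\mathrm{dR}_\sigma(A)^{\le m}$ for admissible $\sigma$, by Lemma 2.1. The limit is $\mathrm{dR}_\sigma(A)$.

(ii) The complexes $\mathrm{dR}_{(m,m,\dots)}(A)^{\le m}$, by the case $n=0$ above. The limit is $\mathrm{dR}_\infty(A)$.

(iii) For any sequence $\tau$, the quotients of $\mathrm{dR}_\tau(B)$ with terms
$$\Lambda^j(B)\big/\mathfrak a^{\,m+\tau_{j+1}+\dots+\tau_m}\Lambda^j(B),\qquad 0\le j\le m.$$
The limit is $\widehat{\mathrm{dR}}_\tau(B)$. Every operator with values in a residue field $\kappa$ of $A$ kills $\mathfrak a^e\Lambda^j(B)$ for large $e$. So the direct limit in the definition of formal exactness is $\operatorname{Diff}(\mathrm{dR}_\tau(B),\kappa)$. This resolves $\kappa$ because $B$ is smooth.

A subsequence of (ii) maps to (i). Tower (iii) for $\tau=\sigma$ maps both to (i) and to tower (iii) for $\tau=\mathbf 1$. Corollary 3.4 now gives all the assertions.

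**Part 3.** First let $X\subset\mathbb A^N$ be affine. We use Hartshorne's comparison theorem [Ha, Ch. IV, Theorem 1.1 and its proof]. It says that the completion $\widehat\Omega^{\mathrm{an}}$ of the holomorphic de Rham complex along $X^{\mathrm{an}}$ resolves $\mathbb C_{X^{\mathrm{an}}}$, and that the natural map $H^*_{\mathrm{DR}}(X)\to\mathbb H^*(\widehat\Omega^{\mathrm{an}})$ is an isomorphism.

Let $U$ be an open polydisc or all of $\mathbb C^N$. By Cartan's Theorem B, $M\otimes_R\mathcal O(U)=\Gamma(U,M^{\mathrm{an}})$ for finitely generated $M$, and $\mathcal O(U)$ is $R$-flat. Apply Corollary 3.4 with $\mathcal M=\mathcal O(U)$ to tower (i), and to tower (iii) with $B=R$ and $\tau=\mathbf 1$. This gives isomorphisms
$$H^n\Gamma(U,\mathrm{dR}_\sigma(X)^{\mathrm{an}})\cong H^n\Gamma(U,\widehat\Omega^{\mathrm{an}}),$$
compatible with restriction and with the maps from the algebraic complexes.

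Shrinking $U$ to a point shows that $\mathrm{dR}_\sigma(X)^{\mathrm{an}}$ resolves $\mathbb C$. The terms of both analytic complexes are acyclic on $U=\mathbb C^N$, by Cartan's theorem and the Mittag-Leffler condition. Hence
$$\mathbb H^*(X,\mathrm{dR}_\sigma)\to\mathbb H^*(X^{\mathrm{an}},\mathrm{dR}_\sigma^{\mathrm{an}})$$
is an isomorphism. This map is defined for every $X$, and the general case follows by Mayer–Vietoris. ∎

## 5. Proof of Theorem B

By §2 we need only treat the finitely many singular points. Extend $K$ and shrink $X$, so that $X=\operatorname{Spec}A$ has pure dimension $\delta$ and is smooth outside a maximal ideal $\mathfrak m$ with $A/\mathfrak m=K$.

In this section hats denote $\mathfrak m$-adic completion, which is exact on finitely generated modules. Constants never depend on $n$ or $\sigma$. Put
$$w=1+\sigma_1+\dots+\sigma_n.$$

**Proposition 5.1.** *There is a constant $C$ such that every closed element of $\mathfrak m^{Cw}\widehat\Lambda^n$ is exact (is zero, if $n=0$).*

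This implies Theorem B. Let $l=\sigma_{n+1}$ and $Q=\Lambda^n/(d\Lambda^{n-1}+\mathfrak m^{l+1}\Lambda^n)$. Make the finite-dimensional space $Q$ an $A$-module through $A/\mathfrak m=K$. The projection $\Lambda^n\to Q$ is then an operator of order $\le l$, so by (U) it factors through $d$. After completion, every closed element of $\widehat\Lambda^n$ therefore lies in $d\Lambda^{n-1}+\mathfrak m^{l+1}\widehat\Lambda^n$. If $l\ge Cw$, Proposition 5.1 applies.

It remains to prove the proposition. It is trivial for $\delta=0$, so let $\delta\ge1$. Lowering $\sigma_{n+1}$ preserves closedness, so we assume $\sigma_j=1$ for $j>n$. We shall find a primitive on a resolution of singularities and bring it back to $X$.

### 5.1. The diagonal filtration

Let $\mathcal I$ be the kernel of the multiplication $A^{\otimes(j+1)}\to A$, and let $\mathrm{Fil}^m\Lambda^j$ be the image of $\mathcal I^m$. The same definition applies on any scheme. By (2.1), $d$ preserves this filtration and is linear on its graded pieces. Moreover $\mathrm{Fil}^w\Lambda^n=0$, and $\mathrm{Fil}^{w+1}\Lambda^j=0$ for $j\le n+1$.

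For $\theta\in I$, let $\theta^{(i)}$ denote $\theta$ placed in positions $0$ and $i$. For $a\in A$, put $a^{(i)}=(1\otimes a-a\otimes1)^{(i)}$.

**Lemma 5.2.** *There are complexes $V_m^\bullet$ of homogeneous polynomial functors of degree $m$ with the following properties.*

(a) *$V^j_m(T)$ is a quotient of $\operatorname{Sym}^m(T^{\oplus j})$, and is zero for $m<j$.*

(b) *On a smooth scheme $Y$, the $\mathrm{Fil}^m\Lambda^j$ are subbundles and $\operatorname{gr}^m\mathrm{dR}_\sigma(Y)=V_m^\bullet(\Omega_Y^1)$.*

(c) *The map $\mathrm{dR}_\sigma\to\Omega^\bullet$ induces a split surjection $V_m^\bullet\to\bigwedge^m[-m]$. Its kernel $N_m^\bullet$ has a natural contracting homotopy.*

*Proof.* Let $T$ be a finite-dimensional vector space and $P=\operatorname{Sym}T$. Then $P^{\otimes(j+1)}=P\otimes\operatorname{Sym}(T^{\oplus j})$, where the $i$-th copy of $T$ consists of the $z^{(i)}$ with $z\in T$. The ideal $I_{i-1,i}$ is generated by the $z^{(i)}-z^{(i-1)}$, where $z^{(0)}=0$. The submodule $\Delta_i$ consists of the polynomials that do not involve the $i$-th copy. So (2.1) gives
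$$\Lambda^j(P)=P\otimes V^j(T),\qquad V^j=\bigoplus_mV^j_m,$$
with $V_m^j$ as in (a). The differential preserves $V^\bullet_m(T)$, acting by the substitution $z^{(i)}\mapsto z^{(i+1)}-z^{(1)}$.

On a smooth $Y$ there is a canonical surjection $\operatorname{Sym}^m((\Omega_Y^1)^{\oplus j})=\mathcal I^m/\mathcal I^{m+1}\to\operatorname{gr}^m\Lambda^j$. In étale coordinates $\mathrm{Fil}^m\Lambda^j=\mathcal O_Y\otimes V^j_{\ge m}(T)$. This identifies the kernel of the surjection and the differential, and proves (b).

The constant vector fields act on $\mathrm{dR}_\sigma(P)=P\otimes V^\bullet(T)$ through the factor $P$, and they commute with $d$. By the polynomial Poincaré lemma, the total Koszul complex of this action is quasi-isomorphic to $V^\bullet(T)$. The map $\mathrm{dR}_\sigma(P)\to\Omega_P^\bullet$ is an equivariant quasi-isomorphism by [VV]. Hence the surjection $V^\bullet(T)\to\bigwedge^\bullet T$ is a quasi-isomorphism. Polynomial functors form a semisimple category in characteristic zero, so (c) follows. ∎

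### 5.2. A linear bound for torsion

**Lemma 5.3.** *There is a constant $C_1$ with $\mathfrak m^{C_1w}\Lambda^n\cap H^0_{\mathfrak m}(\Lambda^n)=0$.*

*Proof. Step 1: for some constant $c_1$, multiplication by any element of $\mathfrak m^{c_1w}$ on $\Lambda^n$ factors through a free module.*

The elements with this property form an ideal. Cover $X\setminus\{\mathfrak m\}$ by finitely many sets $D(g)$, each with étale coordinates $z_1,\dots,z_\delta\in A$. Replacing $g$ by a power, assume that $g\Omega_A^1\subset\sum A\,dz_k$ and that $g$ kills the $g$-power torsion of $A$. It suffices to show that $g^{2w+1}$ has the property.

The coordinates give a map $\alpha:A\otimes V^n(K^\delta)\to\Lambda^n$, which is bijective after inverting $g$. Its source is free, so $g\ker\alpha=0$.

Let $y_1,\dots,y_N$ generate the algebra $A$. Monomials in the $y_h^{(i)}$ span $\Lambda^n$ over $A$. Each $g\,y_h^{(i)}$ is an $A$-linear combination of the $z_k^{(i)}$ and of monomials of degree $\ge2$ in the $y$-variables. Give the $y$-variables weight $1$ and the $z$-variables weight $2$. Then $g$ times a monomial containing a $y$-variable is a combination of monomials of higher weight.

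Monomials of weight $\ge2w$ have degree $\ge w$, so they vanish in $\Lambda^n$. Thus $g^{2w}\Lambda^n\subset\operatorname{im}\alpha$. The map $\omega\mapsto g\,\alpha^{-1}(g^{2w}\omega)$ is well defined, and its composite with $\alpha$ is $g^{2w+1}$.

*Step 2: uniform annihilation of Koszul homology.*

We may localize at $\mathfrak m$. Fix a system of parameters $a_1,\dots,a_\delta$. There is a constant $c_2$ such that $\mathfrak m^{c_2}$ kills $H_1(a_1^{e_1},\dots,a_i^{e_i};A)$ for all $i\le\delta$ and all positive exponents. This is standard for generalized Cohen–Macaulay rings [STC], and we recall the reason.

The sequence is regular off $\mathfrak m$, so its Koszul complex $\mathcal K$ has higher homology of finite length. Therefore $H_1(\mathcal K)=H^{-1}(\mathcal K\otimes_A\mathbf R\Gamma_{\mathfrak m}A)$. This module is filtered by subquotients of the modules $\mathcal K_{q+1}\otimes_AH^q_{\mathfrak m}(A)$ with $q<\delta$. These local cohomology modules have finite length, because $A$ is equidimensional and smooth off $\mathfrak m$.

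Put $M=\Lambda^n$ and $b=c_1w+c_2$. By Step 1, $\mathfrak m^b$ kills every $H_1(a_1^{e_1},\dots,a_i^{e_i};M)$.

*Step 3: the $d$-sequence argument (compare [Hu]).*

Put $v_i=a_i^b$ and $M_i=(v_1,\dots,v_i)M$. The kernel of $v_i^e$ on $M/M_{i-1}$ is a quotient of $H_1(v_1,\dots,v_{i-1},v_i^e;M)$. It is therefore killed by $v_i$.

Let $\omega\in M_i\cap H^0_{\mathfrak m}(M)$, and write $\omega\equiv v_i\mu$ modulo $M_{i-1}$. A power of $v_i$ kills $\mu$ modulo $M_{i-1}$. Hence so does $v_i$, and $\omega\in M_{i-1}$. Descending induction gives $M_\delta\cap H^0_{\mathfrak m}(M)=0$. Finally, $M_\delta\supset\mathfrak m^{C_1w}M$ for a suitable constant $C_1$. ∎

### 5.3. A resolution

By Hironaka's theorem [Hi], there is an $\mathfrak m$-primary ideal $\mathfrak b$ whose blow-up $\pi:Y\to X$ is smooth, and for which $E=\pi^{-1}(\mathfrak m)_{\mathrm{red}}$ is a simple normal crossings divisor. Write $\mathcal O(1)=\mathfrak b\mathcal O_Y$. For a vector bundle $\mathcal F$ and $s\ge0$, we regard $\mathcal F(s)$ as the subsheaf $\mathfrak b^s\mathcal F$.

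The module $\bigoplus_s\Gamma(Y,\mathcal F(s))$ is finitely generated over the Rees algebra of $\mathfrak b$. So the $\Gamma(Y,\mathcal F(s))$ form a $\mathfrak b$-stable filtration. Write $\widehat\Gamma(\mathcal F)$ for the completion of $\Gamma(Y,\mathcal F)$.

**Lemma 5.4.** *There is a constant $s_0$ such that $\widehat\Gamma(\Omega_Y^\bullet(\log E)(s))$ is acyclic for $s\ge s_0$.*

*Proof.* We use the classical residue homotopy (compare [De]). Let $Z$ be a divisor supported on $E$, with multiplicity $a>0$ along a component $E_i$. Take local coordinates adapted to $E$, with $E_i=\{z=0\}$. The Lie derivative along $z\partial_z$ acts as multiplication by $a$ on the complex
$$\Omega_Y^\bullet(\log E)\otimes_{\mathcal O_Y}\mathcal O(-Z)/\mathcal O(-Z-E_i).$$
By Cartan's formula this complex is acyclic. Hence $\Omega_Y^\bullet(\log E)(s)/\Omega_Y^\bullet(\log E)(s+1)$ is acyclic for $s\ge1$.

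Put $B_s=\Gamma(Y,\Omega_Y^\bullet(\log E)(s))$. By Serre vanishing, $B_s/B_{s+1}$ is acyclic for all large $s$. Then so is $\widehat B_s=\varprojlim_{s'}B_s/B_{s'}$. ∎

The cokernel of $\Omega_A^1\to\Gamma(Y,\Omega_Y^1)$ has finite length. We can therefore fix $c\ge1$ such that $\mathcal E=\Omega_Y^1(c)$ is globally generated and all its sections come from $\Omega^1_A=I/I^2$. Choose a finite-dimensional subspace $\Theta\subset I$ whose image lies in $\Gamma(Y,\mathcal E)$ and generates $\mathcal E$.

**Lemma 5.5.** *There is a constant $t_0\ge0$ such that*
$$\mathfrak b^t\otimes S(\Theta)\to\Gamma(Y,S(\mathcal E)(t))$$
*is surjective for every $t\ge t_0$ and every polynomial functor $S$.*

*Proof.* Generators of $\mathfrak b$ embed $\operatorname{Spec}_Y\operatorname{Sym}(\mathcal E^{\oplus\delta})$ as a closed subscheme of a projective space over $A\otimes\operatorname{Sym}(\Theta^{\oplus\delta})$. By Serre's theorem, restriction of sections of $\mathcal O(t)$ is surjective for $t\ge t_0$. This proves the claim for all the functors $\operatorname{Sym}^m(T^{\oplus\delta})$ at once. By Cauchy's formula, every Schur functor with at most $\delta$ rows is a direct summand of one of these. The other Schur functors vanish on $\mathcal E$. ∎

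Fix $s\ge2cw+t_0$. For $j\le n+1$ define
$$W^j=\sum_{m=0}^w\mathfrak b^{\,s-cm}\,\mathrm{Fil}^m\Lambda_Y^j,\qquad G^j=\Gamma(Y,W^j),$$
with the induced filtrations. In $\mathcal O_Y\otimes\mathcal O_Y$ we have $1\otimes\mathfrak b^t\subset\sum_i(\mathfrak b^{t-i}\otimes1)I^i$. Since $c\ge1$, formula (2.1) gives $dW^j\subset W^{j+1}$ for $j\le n$. By Lemma 5.2,
$$\operatorname{gr}^mW^j=V_m^j(\Omega^1_Y)(s-cm)=V_m^j(\mathcal E)(s-2cm).\tag{5.1}$$

**Lemma 5.6.** *We have $\operatorname{gr}^mG^j=\Gamma(Y,\operatorname{gr}^mW^j)$ and $G^j\subset\pi^*\big(\mathfrak b^{\,s-2cw}\Lambda^j(A)\big)$.*

*Proof.* By (5.1) and Lemma 5.5, $\Gamma(Y,\operatorname{gr}^mW^j)$ is spanned by the symbols of the pullbacks of elements
$$\beta\,\theta_1^{(i_1)}\cdots\theta_m^{(i_m)}\in\Lambda^j(A),\qquad\beta\in\mathfrak b^{\,s-2cm},\quad\theta_k\in\Theta.$$
On $Y$, each $\theta_k^{(i_k)}$ lies in $\mathfrak b^c\mathcal I+\mathcal I^2$. So the pullback of the product lies in
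$$\sum_{i=0}^m\mathfrak b^{\,s-c(m+i)}\mathrm{Fil}^{m+i}\Lambda_Y^j\subset\mathrm{Fil}^mW^j.$$
This proves the first assertion. The filtration is finite, so these pullbacks span $G^j$, which proves the second. ∎

### 5.4. Proof of Proposition 5.1

Take $s=(2c+1+C_1+s_0+t_0)w$. Since $\mathfrak b$ contains a power of $\mathfrak m$, it suffices to show that every closed $\omega\in\mathfrak b^s\widehat\Lambda^n$ is exact. In this argument, terms of degree $-1$ are zero.

The pullback $\pi^*\omega$ lies in $\widehat G^n$. Its image in $\widehat\Gamma(\Omega_Y^n(s))$ is closed. By Lemma 5.4, this image equals $d\bar\eta$ for some
$$\bar\eta\in\widehat\Gamma\big(\Omega_Y^{n-1}(\log E)(s)\big)\subset\widehat\Gamma\big(\Omega_Y^{n-1}(s-c(n-1))\big).$$
By Lemmas 5.2(c) and 5.6, $\bar\eta$ lifts to some $\eta_0\in\widehat G^{n-1}$. Then $\omega'=\pi^*\omega-d\eta_0$ is closed, has zero image in $\widehat\Gamma(\Omega^n_Y)$, and lies in $\widehat G^n=\mathrm{Fil}^n\widehat G^n$.

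Suppose that an element $\omega'$ with these properties lies in $\mathrm{Fil}^m\widehat G^n$, where $n\le m\le w$. Its symbol is a cocycle of the contractible complex $\widehat\Gamma(N_m^\bullet(\Omega^1_Y)(s-cm))$. By Lemma 5.6, there is $\eta_1\in\mathrm{Fil}^m\widehat G^{n-1}$ with $\omega'-d\eta_1\in\mathrm{Fil}^{m+1}\widehat G^n$. Since $m>n-1$, the image of $\eta_1$ in $\widehat\Gamma(\Omega_Y^{n-1})$ is zero, so we can repeat this step. As $\mathrm{Fil}^{w+1}=0$, we conclude that $\pi^*\omega\in d\widehat G^{n-1}$.

By Lemma 5.6, $\pi^*\omega=d\pi^*\eta$ for some $\eta\in\mathfrak b^{\,s-2cw}\widehat\Lambda^{n-1}$. The operator $d:\Lambda^{n-1}\to\Lambda^n$ has order at most $w$, so
$$\omega-d\eta\in\mathfrak b^{\,s-(2c+1)w}\widehat\Lambda^n\subset\mathfrak m^{C_1w}\widehat\Lambda^n.$$
This element lies in the kernel of $\pi^*$. That kernel is contained in $H^0_{\mathfrak m}(\Lambda^n)$, because $\pi$ is an isomorphism off $\mathfrak m$ and completion is exact. Lemma 5.3 gives $\omega=d\eta$. This proves Proposition 5.1 and Theorem B. ∎

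## 6. Proof of Theorem C

Give $x$ weight $1$ and $y$ weight $r$. The complex $\mathrm{dR}_\sigma(A)$ is graded, and its completion at the origin is the product of its homogeneous components. So $H^1=0$ for admissible $\sigma$.

Now put $k=\sigma_1$ and $l=\sigma_2$, and assume $(r-1)k>r(l+2)$. Subscripts on elements denote tensor positions. Put $u=x_1-x_0$.

**Step 1: $J^l(A)$ has no $x_0$-power torsion in weights $\ge r(l+2)$.**

Put $v=y_1-y_0$. The elements $u^i$ and $u^iv$, for $0\le i\le l$, span $J^l(A)$ over $A$. From $v(2y_0+v)=x_1^{2r}-x_0^{2r}$ we get $v^{e+1}\equiv(-2y_0)^ev$ modulo $u$. Hence
$$y_0^{\,l-i}u^iv\in u^{i+1}J^l(A).$$
Every homogeneous element of $A$ of weight $\ge r(e+1)$ is divisible by $y^e$. If $a\,u^iv$ has weight $\ge r(l+2)$, then $a$ has weight $\ge r(l-i+1)$, so $a\,u^iv\in u^{i+1}J^l(A)$.

By induction on $i$, every homogeneous element of weight $\ge r(l+2)$ has the form $\sum_{i\le l}a_iu^i$ with $a_i\in A$. The algebra $A[1/x]$ contains $A$ and is étale over $K[x]$. So $1,u,\dots,u^l$ become a basis after inverting $x$, and the claim follows.

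**Step 2: a form that is not exact.**

Put $N=r(l+3)+k$. Then $k+l+2r\le N<r(k+1)$. Define the following element of $A\otimes A$, homogeneous of weight $N$:
$$f=x_1^N-y_0y_1\sum_{i=0}^{k+l}\binom{r+i-1}{i}u^i\,x_1^{N-2r-i}.$$
It lies in $I$. Let $\omega$ be its class in $\Lambda^1=I/I^{k+1}$.

Consider the homomorphism $A\otimes A\to A$ with $x_0,x_1\mapsto x$, $y_0\mapsto-y$ and $y_1\mapsto y$. It sends $I$ into $(y)$ and $f$ to $2x^N$. Since $N<r(k+1)$, we have $x^N\notin(y^{k+1})$. Hence $\omega\ne0$.

Put $\varepsilon=y/x^r\in A[1/x]$, so that $\varepsilon^2=1$. After inverting $x_0$ and $x_1$, the binomial expansion of $x_0^{-r}=(x_1-u)^{-r}$ gives
$$f\equiv x_1^N(1-\varepsilon_0\varepsilon_1)\pmod{u^{k+l+1}}.\tag{6.1}$$
Since $(\varepsilon_0-\varepsilon_1)^3=4(\varepsilon_0-\varepsilon_1)$, the element $\varepsilon_0-\varepsilon_1$ lies in every power of $I$. So $\omega$ vanishes where $x\neq0$.

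Suppose $\omega=da$. We may take $a$ homogeneous of weight $N$. Then $da=0$ in $\Omega^1_{A[1/x]}$, and the Euler derivation gives $Na=0$. This contradicts $\omega\ne0$.

**Step 3: $\omega$ is closed.**

Let $f_{ij}\in A^{\otimes3}$ denote $f$ placed in positions $i,j$. By (2.1), $d\omega$ is the class of $f_{12}$, and $f_{02}\in\Delta_1$. So it suffices to show that $h=f_{12}-f_{02}$ vanishes in
$$M=A^{\otimes3}\big/\big(I_{0,1}^{\,l+1}+((x_2-x_1)^{k+1})\big).$$
In $M[1/x_0]$ all the $x_i$ are invertible, $(x_2-x_0)^{k+l+1}=0$, and $\varepsilon_0=\varepsilon_1$. By (6.1), $h=x_2^N(\varepsilon_0-\varepsilon_1)\varepsilon_2=0$ there.

The module $M$ is free over $J^l(A)$, with basis $(x_2-x_1)^iy_2^e$ for $0\le i\le k$ and $e\in\{0,1\}$. These basis elements have weight at most $k+r$. The coefficients of $h$ are therefore $x_0$-power torsion elements of weight at least $N-k-r=r(l+2)$. By Step 1 they vanish. Thus $\omega$ defines a nonzero class in $H^1(\mathrm{dR}_\sigma(A))$. ∎
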